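# Oracle Prediction Risk for the SURE-Tuned Horseshoe Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the horseshoe regression, with its global parameter chosen by minimizing Stein's unbiased risk estimate (SURE), predicts almost as well as it would with the best global parameter. For every design and every coefficient vector, its excess prediction risk is at most $1+\epsilon$ times the oracle value plus $C_\epsilon\log(en)$, and the logarithm is necessary. The largest gap to the oracle over all designs is of order $n^{2/3}$, up to a logarithmic factor. For polynomially conditioned designs the gap is $O(\sqrt{n\log n})$. Under an orthogonal design, the tuned estimator attains the exact minimax risk over $k$-sparse vectors, $k=o(n)$, if and only if $k\to\infty$.

## 1. Introduction

We study prediction in the linear model
$$y\sim\mathcal N(X\beta,\sigma^2I_n),$$
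where $X$ is a fixed $n\times p$ matrix of rank $n$ and $\sigma$ is known. If $y^*$ is an independent copy of $y$, the prediction risk of an estimate $\hat\beta$ is
$$R=\mathbb E\|y^*-X\hat\beta\|^2=\sigma^2(n+\mathcal E).$$
We call $\mathcal E$ the excess risk. The horseshoe regression (Polson and Scott, 2012) puts the prior of Carvalho et al. (2010) on the orthogonalized coefficients, and has one tuning parameter $\tau$.

Bhadra et al. (2019) proposed choosing $\tau$ by minimizing SURE (Stein, 1981). Their main result, Theorem 5.1 of that paper, bounds the risk of a null component by $1.75\sigma^2$ when the design is orthogonal and $\tau=1$. Their Corollary 5.1 asserts that tuning can only lower the risk. Its proof treats SURE as unbiased at a data-dependent $\tau$, and we show that the assertion is false. Our aim is a valid and sharp risk bound for the tuned estimator, with no condition on the design or the signal.

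### 1.1 Connections with existing risk bounds for the horseshoe

For $k$-sparse normal means, van der Pas et al. (2014) showed that the horseshoe attains the minimax rate $k\log(n/k)$. Ghosh and Chakrabarti (2017) obtained the exact constant, and Han (2026) obtained higher-order terms. These sharp results use a deterministic $\tau$ calibrated to $k$.

For $\tau$ learned by marginal likelihood or through a hyperprior, van der Pas et al. (2017) proved the rate $k\log n$. Song (2020) approached the sharp constant adaptively, using priors with heavier tails and a bound on the signal size. These results concern worst cases over sparse classes. They do not compare the tuned estimator with the best $\tau$ for the true signal.

### 1.2 Finite sample guarantees for tuning by SURE

For ordered linear smoothers such as ridge regression, tuning by SURE costs at most a constant multiple of one plus the square root of the oracle excess risk (Kneip, 1994). Tibshirani and Rosset (2019) and Cauchois et al. (2021) study the bias of the minimized SURE.

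For nonlinear estimators, Donoho and Johnstone (1995) tune soft thresholding by SURE, but switch to a fixed threshold when the data look very sparse. Bellec and Zhang (2021) treat finitely many Lipschitz estimators, and Barnhard (2026) treats parametric families under regularity conditions. Ghosh et al. (2025) obtain fast rates for means drawn from a light-tailed prior, and for Gaussian working priors. The horseshoe family is a continuum, it has no uniform Lipschitz constant as $\tau\to0$, and the signals of interest are unbounded.

### 1.3 Outline of main contributions

Section 3 gives a short formula for SURE that covers a class of global-local priors. Section 4 replaces the constant $1.75$ by $1.246$ and shows that the true value exceeds $1.231$. Section 5 contains the main result, an oracle inequality for the tuned estimator, together with lower bounds. Section 6 derives exact adaptive minimaxity and a comparison with ridge regression.

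## 2. Global-local regression estimates as posterior means

Let $X=UDV^T$, with singular values $d_1\ge\dots\ge d_n>0$, and let $\alpha=V^T\beta$. The design is called orthogonal if $D=I$. Put
$$x_i=(U^Ty)_i/\sigma,\qquad \mu_i=d_i\alpha_i/\sigma,\qquad z_i=x_i-\mu_i .$$
The $z_i$ are independent standard normal variables, and every $\mu\in\mathbb R^n$ arises from some $\beta$. The prior is $\alpha_i\mid\lambda_i\sim\mathcal N(0,\sigma^2\tau^2\lambda_i^2)$, with independent local scales that satisfy the following condition.

**(H)** The variable $\log\lambda_i$ has density $e^{-\varphi}$ on $\mathbb R$, where $\varphi$ is convex and continuously differentiable, and $\varphi'\le b<\infty$.

The horseshoe has half-Cauchy $\lambda_i$, so that $\varphi'=\tanh$ and $b=1$. The horseshoe+, three-parameter beta and Student $t$ priors also satisfy (H). Constants $C,c>0$ depend only on $b$ unless stated otherwise.

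For one coordinate, write $a=\tau d_i$, $s=x^2/2$ and $w=a^2\lambda^2/(1+a^2\lambda^2)$. The likelihood of $\lambda$ is proportional to $(1-w)^{1/2}e^{sw}$. Let $\langle\cdot\rangle$ denote posterior expectation, and define
$$W_a(x)=\langle w\rangle,\qquad \delta_a(x)=xW_a(x),\qquad \psi_a(x)=x-\delta_a(x).$$
Then $\delta_a$ is the posterior mean of $\mu_i$, and its derivative in $x$ is
$$\delta_a'=W_a+x^2\{\langle w^2\rangle-W_a^2\}.\tag{1}$$

The posterior has a monotone likelihood ratio in $s$ and, by convexity of $\varphi$, also in $a$. Hence *the posterior mean of any increasing function of $w$ is nondecreasing in $|x|$ and in $a$*. We define all quantities at $a=0$ and $a=\infty$ by their limits, so that $W_0=0$. For the horseshoe, $W_a$ is strictly increasing in $a$ and $W_\infty=1$.

Finally, let
$$r(\mu,a)=\mathbb E\{\delta_a(\mu+z)-\mu\}^2,\qquad L(\tau)=\sum_i\{\delta_{\tau d_i}(x_i)-\mu_i\}^2 .$$
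Component $i$ has prediction risk $\sigma^2\{1+r(\mu_i,\tau d_i)\}$, and the excess risk at a fixed $\tau$ is $\mathcal E(\tau)=\mathbb EL(\tau)$.

## 3. Stein's unbiased risk estimate for global-local regression

SURE equals $\sigma^2\{n+S(\tau)\}$, where
$$S(\tau)=\sum_i\{\psi_{\tau d_i}(x_i)^2+2\delta'_{\tau d_i}(x_i)-1\},\qquad \mathbb ES(\tau)=\mathcal E(\tau).$$
Define $\ell_a(x)=\langle\varphi'(\log\lambda)\rangle$, which is the marginal likelihood score for $\log a$. Then $\ell_a\le b$, and $|\ell_a|\le1$ for the horseshoe.

**Theorem 3.1.** *Under (H), $\delta_a'=\delta_a\psi_a-\ell_a$. Consequently,*
$$S(\tau)=\sum_i\{x_i^2-1-\delta_{\tau d_i}(x_i)^2-2\ell_{\tau d_i}(x_i)\}.\tag{2}$$

A proof is given in Appendix A.1.

## 4. Prediction risk for a fixed global parameter

**Theorem 4.1.** *The following statements hold for the horseshoe.*

*A. The null risk $r(0,a)$ is strictly increasing in $a$. For $0<a\le1$,*
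$$r(0,a)\le Ca/\sqrt{\log(e/a)},\qquad \sup_\mu r(\mu,a)\le C\log(e/a).$$

*B. We have $0.231<r(0,1)<0.246$. Thus a null component with $\tau d_i=1$ has prediction risk between $1.231\sigma^2$ and $1.246\sigma^2$.*

*C. As $a\to0$, uniformly in $\mu$,*
$$r(\mu,a)\le r(0,a)+\{1+o(1)\}\min\{\mu^2,\,2\log(1/a)\}.$$

A proof is given in Appendix A.2. Parts A and C are auxiliary, and are close to known bounds (van der Pas et al., 2014; Ghosh and Chakrabarti, 2017; Han, 2026).

## 5. Prediction risk for the tuned regression

Let $\hat\tau$ be any measurable minimizer of $S$ over $[0,\infty]$. The tuned and the oracle excess risks are
$$\hat{\mathcal E}=\mathbb EL(\hat\tau),\qquad \mathcal E^*=\inf_\tau\mathcal E(\tau).$$

**Theorem 5.1** (Oracle inequality). *The following bounds hold for every $n$, every design and every $\beta$.*

*A. For any prior satisfying (H),*
$$\hat{\mathcal E}\le\mathcal E^*+C\Big[\log(en)+\sqrt{\mathcal E^*\log(en)}+\{\mathcal E^*\log(e+\mathcal E^*)\}^{2/3}\Big].$$
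*In particular, $\hat{\mathcal E}\le(1+\epsilon)\mathcal E^*+C_\epsilon\log(en)$ for every $\epsilon>0$.*

*B. For the horseshoe, with $\Lambda=\log(en\,d_1/d_n)$,*
$$\hat{\mathcal E}\le\mathcal E^*+C\big(\Lambda+\sqrt{\mathcal E^*\Lambda}\big).$$

A proof is given in Appendix A.3. Thus $\hat{\mathcal E}\le\{1+o(1)\}\mathcal E^*$ whenever $\mathcal E^*/\log n\to\infty$. When $\beta=0$, the average risk per component is $\sigma^2\{1+O(n^{-1}\log n)\}$ under every design.

It is natural to ask whether the remainder can be removed, or whether Part B holds for all designs with $\log(en)$ in place of $\Lambda$. Both answers are negative.

**Theorem 5.2** (Lower bounds). *The following statements hold for the horseshoe.*

*A. For every design and every $\tau_1\in(0,\infty)$, there is a $\beta$ with $\hat{\mathcal E}>\mathcal E(\tau_1)$.*

*B. Let $D=I$. There is a $c>0$ such that, for every fixed $k\ge0$,*
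$$\liminf_{n\to\infty}\ \sup_{\|\mu\|_0\le k}\ \hat{\mathcal E}/\log n\ \ge\ 2k+c.$$

*C. For all large $n$, there are a design and a $\beta$ with $\hat{\mathcal E}\ge\mathcal E^*+cn^{2/3}$.*

A proof is given in Appendix A.4. Part A disproves Corollary 5.1 of Bhadra et al. (2019). Part B with $k=0$, where $\mathcal E^*=0$, shows that the term $\log(en)$ is necessary. Since $\mathcal E^*\le\mathcal E(\infty)=n$, Part C and Theorem 5.1A give, for large $n$,
$$cn^{2/3}\le\sup_{X,\beta}\,(\hat{\mathcal E}-\mathcal E^*)\le C(n\log n)^{2/3}.$$
The exponent $2/3$ is therefore exact. The corresponding gap for ridge regression is $O(\sqrt n)$.

## 6. Risk comparisons with minimax and ridge estimators

For $0\le q<2$, let $\Theta_q(k)=\{\mu:\sum_i|\mu_i|^q\le k\}$, where for $q=0$ the sum counts the nonzero entries. Put $t^2=2\log(n/k)$. If $k/n\to0$ and $k/(\log n)^{q/2}\to\infty$, the minimax excess risk over $\Theta_q(k)$ is $\{1+o(1)\}kt^{2-q}$ (Donoho et al., 1992; Donoho and Johnstone, 1994).

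**Corollary 6.1.** *The following statements hold for the tuned horseshoe.*

*A. For every design and $1\le k\le n$, we have $\sup_{\Theta_0(k)}\hat{\mathcal E}\le Ck\log\{end_1/(kd_n)\}$.*

*B. If $k/n\to0$, $k/(\log n)^{q/2}\to\infty$ and $\log(d_1/d_n)=o(t^2)$, then $\sup_{\Theta_q(k)}\hat{\mathcal E}\sim kt^{2-q}$.*

*C. If $D=I$ and $1\le k=o(n)$, the estimator is asymptotically minimax over $\Theta_0(k)$ if and only if $k\to\infty$.*

*Proof.* Take $\tau=k/(nd_1)$, so that $kd_n/(nd_1)\le\tau d_i\le k/n$. Part A follows from Theorems 4.1A and 5.1B, because $\Lambda\le k\log\{end_1/(kd_n)\}$.

For Part B, Theorem 4.1 gives
$$\mathcal E(\tau)\le Ck+\{1+o(1)\}\sum_i\min(\mu_i^2,t^2)\le\{1+o(1)\}kt^{2-q}.$$
Also $\Lambda=\log k+O(t^2)=o(kt^{2-q})$. Theorem 5.1B gives the upper bound, and the minimax risk gives the lower bound.

For Part C, it remains to consider a subsequence on which $k$ is constant. There the choice $\tau=1/n$ has maximum excess risk at most $\{2k+o(1)\}\log n$, and Theorem 5.2B applies. ∎

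Exact adaptation is known for other estimators. False discovery rate thresholding achieves it even for bounded $k$ (Jiang and Zhang, 2013). Corollary 6.1 identifies when the horseshoe achieves it.

Ridge regression behaves very differently. Take $\mu=(H,0,\dots,0)$, fix the noise, and let $H\to\infty$. The ridge loss stays bounded only if $\tau\to\infty$, and then the other coordinates contribute $\sum_{i\ge2}z_i^2$ in the limit. By Fatou's lemma, ridge regression has maximum excess risk at least $n-1$ over $\Theta_0(1)$, however it is tuned. The bound for the horseshoe is $C\Lambda$.

Conversely, when $D=I$, the horseshoe has $\mathcal E^*\le\min(\|\mu\|^2,n)$. This is at most twice the oracle ridge value $n\|\mu\|^2/(n+\|\mu\|^2)$.

## 7. Concluding remarks

Minimizing SURE over all $\tau\in[0,\infty]$ tunes the horseshoe regression to within a factor $1+\epsilon$ of its oracle, up to an unavoidable logarithmic term. We have not determined the logarithmic factor that accompanies $n^{2/3}$, nor whether the square root term in Theorem 5.1B is needed for orthogonal designs. Our constants $C$ and $c$ are not explicit. As in Bhadra et al. (2019), $\sigma$ is known and sparsity refers to the orthogonalized coefficients.

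## Appendix A. Proofs

The proofs use two technical lemmas, which are stated and proved independently in Appendix A.5. We omit subscripts when no confusion can arise.

### A.1 Proof of Theorem 3.1

With $u=\log\lambda$, we have $dw/du=2w(1-w)$. The logarithmic derivative of the likelihood in $u$ is therefore $x^2w(1-w)-w$. Integration by parts against $e^{-\varphi(u)}$ gives
$$\ell=x^2\langle w(1-w)\rangle-W.$$
By (1), the right side equals $\delta\psi-\delta'$. Substituting in the definition of $S$ gives (2). ∎

### A.2 Proof of Theorem 4.1

**Part A.** Monotonicity follows from $r(0,a)=\mathbb E\,z^2W_a(z)^2$. Fix $B\ge1$, and suppose that $a=Bt^2e^{-t^2/2}\le1$ with $t\ge1$. Use Lemma A.1(i) on $|z|\le t$ and $W\le1$ elsewhere. For $j=1,2$ this gives
$$\mathbb E(1+z^2)^jW_a(z)^2\le Ca^2t^{2j-5}e^{t^2/2}+Ct^{2j-1}e^{-t^2/2}\le C_B\,t^{2j-1}e^{-t^2/2}.\tag{A.1}$$
Taking $B=j=1$ proves the bound on $r(0,a)$ for $a\le2/e$, and the remaining range is trivial.

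By Lemma A.1(ii), $\psi_a(x)$ is bounded by a constant when $s\ge\log(e/a)+2\log\log(e/a)$. For smaller $s$, we use $|\psi_a|\le|x|$. Since $\sqrt{r(\mu,a)}\le1+\sup|\psi_a|$, we obtain $r(\mu,a)\le C\log(e/a)$. As $a\to0$, the same argument gives $r(\mu,a)\le\{2+o(1)\}\log(1/a)$.

**Part B.** At $a=1$, we have $\tanh(\log\lambda)=2w-1$, so $\ell=2W-1$. Taking expectations in (2) at $\mu=0$ gives
$$r(0,1)=-\mathbb E\ell=1-2\mathbb EW.$$
Regard $W$ as a function of $s$. Theorem 3.1 says that $\mathcal D(W)=0$, where
$$\mathcal D(u)=2s\,\frac{du}{ds}+3u-1-2su(1-u).$$
For a smooth function $u$, put $\rho(s)=\exp\{-\int_0^s(1-u-W)\}$. Then
$$\frac d{ds}\{s^{3/2}\rho\,(u-W)\}=\tfrac12s^{1/2}\rho\,\mathcal D(u).$$
So if $\mathcal D(u)$ has one sign on $[0,s]$, then $u-W$ has that sign there.

For $u_1=1/3+4s/45$, we find $\mathcal D(u_1)=2s(u_1-1/3)(u_1-2/3)\le0$ on $[0,15/4]$. For $u_2=u_1+8s^2/945$, we find $\mathcal D(u_2)=2s\{(u_2-1/3)^2-8s^2/2835\}\ge0$ everywhere. Since $W$ is increasing,
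$$\min(u_1,2/3)\le W\le u_2.$$
At $\mu=0$, we have $\mathbb Es=1/2$, $\mathbb Es^2=3/4$ and $\mathbb E(s-15/4)_+\le e^{-15/4}/\sqrt{15\pi/4}<0.007$. Therefore
$$0.231<\frac{73}{315}\le r(0,1)\le\frac{11}{45}+\frac8{45}(0.007)<0.246 .$$

**Part C.** The logarithmic bound was proved in Part A. Since $\delta(x)$ lies between $0$ and $x$, we have $r\le\mu^2+1\le(1+B^{-2})\mu^2$ for $|\mu|\ge B$. For $|\mu|\le B$, use $\mu\,\mathbb E\delta(\mu+z)\ge0$ to get
$$r(\mu,a)\le\mu^2+\mathbb E\{\delta_a(z)^2\cosh\mu z\}\le\mu^2+r(0,a)+\mu^2B^{-2}\,\mathbb E\{\delta_a(z)^2\cosh Bz\}.$$
The last expectation tends to zero with $a$, by dominated convergence. Let $B\to\infty$. ∎

### A.3 Proof of Theorem 5.1

**Step 1: reduction.** Put $\Delta_i(\tau)=\delta_{\tau d_i}(x_i)$ if $|\mu_i|\le1$, and $\Delta_i(\tau)=-\psi_{\tau d_i}(x_i)$ otherwise. Let
$$\xi_i(\tau)=z_i\Delta_i(\tau)-\Delta_i'(\tau),$$
where the prime is the derivative in $x_i$. By Stein's lemma, $\mathbb E\xi_i(\tau)=0$. Expanding squares shows that $L(\tau)-S(\tau)-2\sum_i\xi_i(\tau)$ does not depend on $\tau$ and has mean zero. Hence any random $\tilde\tau$ with $S(\tilde\tau)\le\min S+C$ satisfies
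$$\mathbb EL(\tilde\tau)\le\mathcal E^*+C+2\,\mathbb E\sum_i\xi_i(\tilde\tau).$$

If $\mu\ge0$ and $z\le-1$, then $\mu-\delta\ge\min(\mu,1)$. Since $\mathbb P(z\le-1)>1/7$, symmetry gives $\sum_i\min(\mu_i^2,1)\le7\mathcal E^*$. With $m=\#\{i:|\mu_i|>1\}$, it follows that
$$m\le7\mathcal E^*,\qquad \mathbb E\sum_i\Delta_i(\tilde\tau)^2\le2\,\mathbb EL(\tilde\tau)+14\mathcal E^*.$$
Also $\mathbb EL(\tilde\tau)<\infty$, because $|\delta(x)|\le|x|$. So for $\epsilon$ at most a small constant $\epsilon_0$, a bound of the form
$$\mathbb E\sum_i\xi_i(\tilde\tau)\le C\epsilon\Big\{m+\mathbb E\sum_i\Delta_i(\tilde\tau)^2\Big\}+\Gamma$$
implies
$$\mathbb EL(\tilde\tau)\le\mathcal E^*+C(1+\epsilon\mathcal E^*+\Gamma).\tag{A.2}$$
We bound the contributions to $\Gamma$ from three groups of coordinates.

**Step 2: coordinates with $|\mu_i|\le1$.** Here $\xi=(zx-1)W-x^2\langle w^2\rangle+x^2W^2$. Let $T=2\sqrt{\log(en)}$, and define
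$$f=\xi\,1_{|z|\le T},\qquad g=\{(1+|zx|)W+x^2\langle w^2\rangle+x^2W^2\}1_{|z|\le T},\qquad h=(|x|\wedge T)W.$$
The functions $g$ and $h$ increase in $\tau$, and the increments of $g$ dominate those of $f$. Moreover, $h\le T$, $h\le|\Delta|$ and $g\le CT(W+h)$.

Both $x^2\wedge T^2$ and $W^2$ increase in $|x|$, so Chebyshev's association inequality gives
$$\mathbb Eh^2\ge\mathbb E(x^2\wedge T^2)\,\mathbb EW^2\ge c\,\mathbb EW^2.$$
Thus $\mathbb Eg^2\le CT^2\mathbb Eh^2$, and Lemma A.2B applies with $A=CT$.

Since $\sup_\tau|\xi|\le C(1+z^2)$, truncation and recentering cost at most $C\,\mathbb E(1+z^2)1_{|z|>T}\le C/n$ per coordinate. This group therefore contributes $C\epsilon^{-1}\log(en)$ to $\Gamma$.

**Step 3: very large coordinates.** In Steps 3 and 4, set $T^2=40\log(e/\epsilon)$ and $M=8T/\epsilon$. Then
$$\mathbb E(M^2+z^2)^2\,1_{|z|>T}\le C\epsilon.\tag{A.3}$$
For $|\mu|>1$, we have $\xi=-z\psi+\psi'$. By (1) and Theorem 3.1,
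$$-x\psi\le\psi'\le1-W,\qquad \psi'\le1+b-\delta\psi.\tag{A.4}$$

Let $\mu>M$; negative $\mu$ is symmetric. If $|z|\le T$, then $|z|\le\epsilon x/4$ and $x^2\ge4/\epsilon$. There are two cases.

- If $\psi\ge x/2$, then $\xi\le|z|\psi+\psi/x\le\epsilon\psi^2$.
- If $\psi<x/2$, then $\xi\le1+b-\psi(\delta-|z|)\le1+b-x\psi/4$. So either $\xi\le0$ or $x\psi<4(1+b)$. In the latter case, $\xi\le(\epsilon/4+x^{-2})x\psi\le2(1+b)\epsilon$.

If $|z|>T$, use $\xi\le\epsilon\psi^2+z^2/(4\epsilon)+1$ and (A.3). Altogether, $\mathbb E\sup_\tau(\xi-\epsilon\psi^2)\le C\epsilon$. This group contributes nothing to $\Gamma$.

**Step 4: coordinates with $1<|\mu_i|\le M$.** Assume that this group is not empty, and put $\zeta=(\xi-\epsilon\psi^2)1_{|z|\le T}$. By (A.3), truncation costs at most $C\epsilon$ per coordinate, uniformly in $\tau$. In particular, at each fixed $\tau$,
$$\mathbb E\zeta\le-\epsilon\,\mathbb E\psi^2+C\epsilon.$$

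By (A.4), $\psi'^2\le1+(1-\psi')x\psi$. Stein's lemma gives $2\,\mathbb Ex\psi\psi'=\mathbb E(zx-1)\psi^2$. We have $|x|\le2M$ on $|z|\le T$, and (A.3) controls the complement. Hence
$$\mathbb E\psi'^2\le1+\mathbb Ex\psi+\tfrac12\mathbb E(1-zx)\psi^2\le CMT(1+\mathbb E\psi^2).$$
Since $\epsilon M=8T$, it follows that $\mathbb E\zeta^2\le CMT(1+\mathbb E\psi^2)$. Also $\zeta\le3MT$.

Take $\eta=c\epsilon/(MT)$ with $c$ small. The inequality $e^v\le1+v+v^2$ for $v\le1$ yields $\mathbb Ee^{\eta\zeta}\le e^{C\eta\epsilon}$. By independence, every finite deterministic set $\mathcal T$ satisfies
$$\mathbb E\max_{\tau\in\mathcal T}\sum_i\zeta_i(\tau)\le C\epsilon m+\eta^{-1}\log|\mathcal T|.$$

To choose $\mathcal T$, note that $\zeta$ is a $CM^2$-Lipschitz function of the two moments $\langle w\rangle$ and $\langle w^2\rangle$. These moments are $1$-Lipschitz in $s$, because their derivatives are covariances of variables in $[0,1]$. Let $\gamma=\epsilon/M^2$. Sum both moments over the coordinates of this group and over a grid of spacing $\gamma$ in $s\in[0,2M^2]$.

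This sum is a deterministic, continuous, nondecreasing function of $\tau$, bounded by $CmM^2/\gamma$. So there is a set $\mathcal T$ of at most $CmM^2/\gamma^2$ points that approximates each of its values to within $\gamma$. By monotonicity of the summands, each moment is then approximated to within $3\gamma$, and each $\zeta_i$ to within $C\epsilon$. This group contributes $C\epsilon^{-2}\log^2(em/\epsilon)$ to $\Gamma$.

**Step 5: Part A.** Put $E=e+\mathcal E^*$. Taking $\tilde\tau=\hat\tau$ in (A.2) gives
$$\hat{\mathcal E}\le\mathcal E^*+C\{\epsilon E+\epsilon^{-1}\log(en)+\epsilon^{-2}\log^2(E/\epsilon)\}.$$
Part A follows on choosing
$$\epsilon=\epsilon_0\min\Big[1,\ \max\big\{\sqrt{\log(en)/E},\ E^{-1/3}\log^{2/3}E\big\}\Big].$$

**Step 6: Part B.** Let $\tau_0=1/(nd_1)$ and $\tilde\tau=\max(\hat\tau,\tau_0)$. Lemma A.1(iii) gives $\ell_{\tau d_i}\le\ell_{\tau_0d_i}+C/n$ for $\tau\le\tau_0$. By (2) and the monotonicity of $W$,
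$$0\le S(\tilde\tau)-S(\hat\tau)\le C-\sum_i\{\delta_{\tilde\tau d_i}(x_i)-\delta_{\hat\tau d_i}(x_i)\}^2.$$
So Step 1 applies to $\tilde\tau$, and $\hat{\mathcal E}^{1/2}\le\{\mathbb EL(\tilde\tau)\}^{1/2}+C$.

Write $\kappa=1-W$. For $\tau\ge\tau_0$, every $\tau d_i$ is at least $e^{1-\Lambda}$. Lemma A.1(ii) and monotonicity give $x^2\kappa\le C$ for $x^2\ge4\Lambda$. Hence, for all $x$,
$$|\psi|\le C\sqrt\Lambda,\qquad x^2\kappa\le C+2\sqrt\Lambda\,|\psi|.$$
For every coordinate with $|\mu|>1$, we have $\xi=(1-zx)\kappa-x^2\langle(1-w)^2\rangle+x^2\kappa^2$. With $T=2\sqrt{\log(en)}$, take
$$f=\xi1_{|z|\le T},\qquad g=\{(1+|zx|)\kappa+x^2\langle(1-w)^2\rangle+x^2\kappa^2\}1_{|z|\le T},\qquad h=1+|\psi|.$$
Both $g$ and $h$ decrease in $\tau$, with $g\le C\sqrt\Lambda\,h$ and $h\le C\sqrt\Lambda$. Lemma A.2B applies on $[\tau_0,\infty]$ with $A=C\sqrt\Lambda$. Truncation costs $C\Lambda$ in total, because $\sup_{\tau\ge\tau_0}|\xi|\le C\Lambda(1+|z|)$.

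Together with Step 2, this gives (A.2) with $\Gamma=C\Lambda/\epsilon$. Optimizing over $\epsilon\le\epsilon_0$ completes the proof. ∎

### A.4 Proof of Theorem 5.2

**Part A.** Draw $\mu$ from the horseshoe prior with global parameter $\tau_1$. The estimator that uses $\tau_1$ is the posterior mean, and its Bayes risk is at most $n$. The Bayes risk of the tuned estimator is larger by the expected squared distance between the two estimators.

At $x=0$, we have $S(\tau_1)-S(0)=2\sum_iW_{\tau_1d_i}(0)>0$. Thus $\hat\tau\ne\tau_1$ on a neighborhood of $x=0$, and the expected squared distance is positive. The strict inequality between the risks therefore holds for some $\mu$.

**Part B.** Fix $\rho\in(0,1/2)$. Let $k$ of the means equal $\mu_*=\sqrt{2(1-\rho)\log n}$, and let the others be zero. For a small constant $\gamma$, define $t$ by $\mathbb P(|z|>t)=\gamma/n$, so that $t^2\sim2\log n$. Put $a=Bt^2e^{-t^2/2}$. By Lemma A.1(ii), we can fix an absolute constant $B$ such that $W_a(x)\ge0.9$ for $|x|\ge t$ and large $n$.

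A null coordinate contributes $\delta^2-2\xi$ to $S(\tau)-S(0)$. The increments of $\xi$ are dominated by the function $g$ of Step 2 above, without truncation. On $[0,a]$, this function is at most $(1+3z^2)W_a$. By (A.1) and Lemma A.2A, any set $N$ of null coordinates satisfies
$$\mathbb E\sup_{\tau\le a}\Big|\sum_{j\in N}(\delta_\tau(x_j)^2-2\xi_j(\tau))\Big|\le C\sqrt\gamma\,t^2 .$$
The signal coordinates have $x^2\le(2-\rho)\log n$ with probability tending to one. By Lemma A.1(i), they then contribute $O(ae^s)=o(1)$, uniformly on $[0,a]$.

Fix a null coordinate $i$, and take $\gamma$ small. With probability at least $1/2$, independently of $x_i$, all the other coordinates together contribute at most $t^2/4$ in absolute value throughout $[0,a]$. If also $|x_i|>t$, then (2) gives
$$S(a)-S(0)\le-0.81x_i^2+2+t^2/4 .$$
Any $\tau$ with $W_\tau(x_i)\le1/2$ is less than $a$, and satisfies
$$S(\tau)-S(0)\ge-0.25x_i^2-2-t^2/4 .$$
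For large $n$, this forces $W_{\hat\tau}(x_i)>1/2$. The null coordinates therefore contribute at least $(n-k)\gamma t^2/(8n)\sim(\gamma/4)\log n$ to $\hat{\mathcal E}$.

With probability tending to one, at least $n^{\rho/3}$ null coordinates exceed all the signal coordinates in absolute value. If a signal coordinate then has $W_{\hat\tau}>\rho$, monotonicity in $|x|$ gives $L(\hat\tau)\ge\rho^2n^{\rho/3}$. Theorem 5.1 gives $\hat{\mathcal E}=O(\log n)$, so this event has probability tending to zero. Each signal therefore contributes at least $\{1-o(1)\}(1-2\rho)^2\mu_*^2$. Letting $\rho\to0$ proves the claim with $c=\gamma/4$.

**Part C.** We give the risk several competing minima. We then add a few very large signals that mislead SURE in choosing among them.

*Step 1: competing minima.* By Theorem 4.1, for a large fixed $\mu_0$ the function
$$f(a)=(1-\mu_0^{-2})\,r(0,a)+\mu_0^{-2}\,r(\mu_0,a)$$
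has $f(0)=f(\infty)=1$ and minimum $f_*<1/2$. Put $F(\tau)=\gamma f(\tau)+(1-\gamma)f(\tau/K)$.

As $K\to\infty$, uniformly in $\gamma\in[1/3,2/3]$, we have $F(\sqrt K)\to1$. The minima of $F$ on $[0,\sqrt K]$ and on $[\sqrt K,\infty]$ tend to $1-\gamma(1-f_*)$ and $1-(1-\gamma)(1-f_*)$, respectively. By the intermediate value theorem, we can fix $K$ and $\gamma$ so that these two minima have a common value $F_*<0.9<F(\sqrt K)$.

The posterior density of $w$ is proportional to $w^{-1/2}e^{sw}/\{w+a^2(1-w)\}$. For complex $a$ with $|\arg a|<\pi/8$, this expression has argument in $(-\pi/4,\pi/4)$. So $W_a$ is analytic and bounded by $\sqrt2$ on that sector, and $F$ is real analytic on $(0,\infty)$. Its minimizers thus form a finite set $\tau_1<\dots<\tau_J$, with $J\ge2$. Fix a compact interval $I\subset(0,\infty)$ outside which $F\ge F_*+0.1$.

*Step 2: a tilt.* Define $p_\tau(u)=\tau e^u/(1+\tau e^u)$ and
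$$\rho_\tau=r(0,\tau)-r(0,\tau_1),\qquad A_\tau=p_\tau^2-p_{\tau_1}^2,\qquad B_\tau=(1-p_{\tau_1})^2-(1-p_\tau)^2 .$$
A subscript $j$ will stand for $\tau_j$. For $j\ge2$, the quantities $\rho_j$, $A_j$ and $B_j$ are positive. For $\tau\in I$, the functions $A_\tau(u)$ and $B_\tau(u)$ and their $\tau$-derivatives are bounded by $C_0e^{-|u|}$.

Let $\vartheta_*=\max_{j\ge2,\,u}A_j(u)/\rho_j$. At any maximizer, differentiation in $u$ gives $p_j^2(1-p_j)=p_1^2(1-p_1)$. Hence $p_1+p_j=p_1^2+p_1p_j+p_j^2<(p_1+p_j)^2$, and
$$A_j-B_j=2(p_j-p_1)(p_1+p_j-1)>0.$$
By compactness, we can choose $\vartheta$ slightly below $\vartheta_*$, and then $0<\iota<\vartheta\rho_2$, such that
$$j\ge2\ \text{ and }\ A_j(u)\ge\vartheta\rho_j-\iota\quad\Longrightarrow\quad B_j(u)\le\vartheta\rho_j-2\iota.\tag{A.5}$$
Decreasing $\iota$ if necessary, we also have $\max_j\{A_j(u)-\vartheta\rho_j\}\ge2\iota$ on a bounded interval $\mathcal J$ of positive length. From now on, constants may depend on the choices made so far.

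*Step 3: the design.* Let $H=n^{1/3}$ and $0<\omega<1/40$. With $G$ as in Lemma A.1, use three groups of coordinates:

1. $\lceil\omega H\rceil$ coordinates with mean $H$ and singular value $d_*=\pi/G(H^2/2)$;
2. $\lceil\vartheta H^2\rceil$ coordinates with mean $0$ and singular value $1$;
3. the remaining $n'\sim n$ coordinates, with $(\mu_i,d_i)\in\{0,\mu_0\}\times\{1,1/K\}$, in proportions that make their total risk $n'F(\tau)+O(1)$.

We condition on the event that $|z_i|\le\log H$ throughout group 1. Its complement has probability smaller than any power of $1/n$. So conditioning changes $\mathbb E\{L(\hat\tau)-L(\tau_1)\}$ by $o(1)$.

For group 1, put $u_i=\log\{G(x_i^2/2)/G(H^2/2)\}$. Since $G'/G\to1$ at infinity, $du_i/dz_i\sim H$ uniformly. The density of $u_i$ is thus at most $C/H$, and is asymptotic to $1/(\sqrt{2\pi}H)$ uniformly on compact sets. In particular, $Y=\sum_ie^{-|u_i|}$ is bounded in $L^2$. By Lemma A.1(iii), $W_{\tau d_*}(x_i)=p_\tau(u_i)+O(H^{-2})$ uniformly on $I$.

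*Step 4: expansions.* Groups 2 and 3 have bounded means. Apply Lemma A.2A with $g=C(1+x^2)(W+\langle w^2\rangle)$. It shows that their contributions to $S(\tau)-S(\tau_1)$ and $L(\tau)-L(\tau_1)$ differ from their expectations by at most $Q$, uniformly in $\tau$, where $\mathbb EQ=O(\sqrt n)=o(H^2)$.

Group 1 contributes at most $3\omega n$ in absolute value to either difference. So for $\tau\notin I$ and large $n$, both differences exceed $0.02n-Q$.

For $\tau\in I$, use (2), $|\ell|\le1$ and $x_i/H=1+O(H^{-1}\log H)$ in group 1. This gives
$$\begin{aligned}
H^{-2}\{S(\tau)-S(\tau_1)\}&=n'H^{-2}\{F(\tau)-F_*\}+\vartheta\rho_\tau-\sum_iA_\tau(u_i)+o(1),\\
H^{-2}\{L(\tau)-L(\tau_1)\}&=n'H^{-2}\{F(\tau)-F_*\}+\vartheta\rho_\tau-\sum_iB_\tau(u_i)+o(1).
\end{aligned}$$
The suprema over $I$ of both error terms tend to zero in $L^1$.

Let $\tau_{\hat\jmath}$ be the minimizer of $F$ nearest to $\hat\tau$. Since $n'H^{-2}\to\infty$, we have $\hat\tau-\tau_{\hat\jmath}\to0$ in probability. Comparing $S(\hat\tau)$ with each $S(\tau_j)$ shows that $\hat\jmath$ minimizes $\vartheta\rho_j-\sum_iA_j(u_i)$ up to an error $o_P(1)$. Moreover,
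$$H^{-2}\{L(\hat\tau)-L(\tau_1)\}\ge Z-o_P(1),\qquad Z=\vartheta\rho_{\hat\jmath}-\sum_iB_{\hat\jmath}(u_i).$$
The left side is bounded below by $-C(1+Y)$, up to a term that vanishes in $L^1$. Also $|Z|\le C(1+Y)$. By uniform integrability, it suffices to prove that $\liminf\mathbb EZ>0$.

*Step 5: the expectation.* Take $M$ so large that $\mathcal J\subset[-M,M]$. Put
$$N=\#\{i:|u_i|\le M\},\qquad Y'=\sum_{|u_i|>M}e^{-|u_i|}.$$
Suppose that $N\le1$, that $C_0Y'\le\iota/2$, and that the minimization error is at most $\iota/2$.

- If $\hat\jmath=1$, then $Z=0$.
- If $\hat\jmath\ge2$, then $\vartheta\rho_{\hat\jmath}-\sum_{|u_i|\le M}A_{\hat\jmath}(u_i)\le\iota$. This forces $N=1$, and (A.5) gives $Z\ge\iota$.

The second case must occur when $N=1$ and the corresponding $u_i$ lies in $\mathcal J$.

In all cases, $Z\ge-C_0(N+Y')$. We also have $\mathbb EY'\le C\omega e^{-M}$ and $\mathbb EN(N-1)\le C\omega^2M^2$, with $C$ independent of $M$ and $\omega$. Markov's inequality for $Y'$ and the Poisson limit for $N$ now give
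$$\liminf_n\mathbb EZ\ge\omega\Big\{\frac{\iota|\mathcal J|}{\sqrt{2\pi}}\,e^{-\omega M}-Ce^{-M}-C\omega M^2\Big\}.$$
This is positive if we first take $M$ large and then $\omega$ small. Therefore $\hat{\mathcal E}-\mathcal E^*\ge\hat{\mathcal E}-\mathcal E(\tau_1)\ge cH^2=cn^{2/3}$ for large $n$. ∎

### A.5 Technical lemmas

**Lemma A.1.** *Let $G(s)=\int_0^1w^{-3/2}(e^{sw}-1)\,dw$ and $P_a=aG(s)/\{\pi+aG(s)\}$. For the horseshoe with $0<a\le1$:*

*(i) $W_a\le Cae^s/(1+s)$;*

*(ii) $1-W_a\le C(s^{-1}+se^{-s}/a)$ for $s\ge1$;*

*(iii) $|\ell_a-P_a|\le Ca$ for all $s$, and $|W_a-P_a|\le C(a+s^{-1})$ for $s\ge1$.*

*Proof.* Put $v=1/(1+\lambda^2)=a^2(1-w)/\{w+a^2(1-w)\}$, so that $\ell=\langle1-2v\rangle$. The posterior of $w$ is proportional to the measure
$$f(w)\,dw+a(1-v)\,d\nu,\qquad f=aw^{-3/2}(1-v),\qquad d\nu=w^{-3/2}(e^{sw}-1)\,dw.$$
Direct integration gives $\int f=2\arccos(a)/\sqrt{1-a^2}$. This lies in $[2,\pi]$ and equals $\pi+O(a)$. Also $\int wf\le2a$, and Theorem 3.1 at $x=0$ gives $\int(1-2v)f=-\int wf$.

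The measure $\nu$ has an increasing density with respect to $w^{-1/2}dw$. Further, $v$ is decreasing, $vw^{-1/2}\le af$ and $1-v\ge w$. Chebyshev's association inequality therefore gives
$$\int v\,d\nu\le\pi aG/2,\qquad \int(1-v)\,d\nu\ge\int w\,d\nu\ge G/3.$$
By Laplace's method, $G(s)\sim G'(s)\sim e^s/s$ and $\int(1-w)\,d\nu\sim e^s/s^2$ as $s\to\infty$. If $\mathcal M$ denotes the total mass of the measure above, then
$$\mathcal M\ge(1+aG)/3,\qquad \mathcal M=\pi+aG+O(a+a^2G),\qquad \mathcal M\ell=aG+O(a+a^2G).$$
We also have $\mathcal MW\le2a+aG$ and, for $s\ge1$,
$$\mathcal M(1-W)\le\pi+CaG/s,\qquad \mathcal MW=aG+O(a+a^2G+aG/s).$$
Dividing by $\mathcal M$ proves all three statements. ∎

The next lemma combines symmetrization with a quadratic offset (Liang et al., 2015) and the comparison of ordered processes with Brownian motion (compare Kneip, 1994; Cao and Golubev, 2006).

**Lemma A.2.** *Let $(f_i,g_i)$ be independent pairs of continuous random functions on a closed interval of $[0,\infty]$, with $\mathbb E\sup(f_i^2+g_i^2)<\infty$. Suppose that the $g_i$ are nonnegative, that they are all nondecreasing or all nonincreasing, and that*
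$$|f_i(t)-f_i(t')|\le|g_i(t)-g_i(t')|.$$
*Put $\mathcal X(t)=\sum_i\{f_i(t)-\mathbb Ef_i(t)\}$.*

*A. For any $t_0$, we have $\mathbb E\sup_t|\mathcal X(t)-\mathcal X(t_0)|\le C(\sum_i\mathbb E\sup_tg_i^2)^{1/2}$.*

*B. Let $h_i\ge0$ be independent continuous random functions, monotone in the same direction. Suppose that $g_i\le A^2$, $h_i\le A$ and $\mathbb Eg_i(t)^2\le A^2\,\mathbb Eh_i(t)^2$ for all $t$. Then, for every random $\hat t$ and every $\epsilon\in(0,1]$,*
$$\mathbb E\mathcal X(\hat t)\le\epsilon\,\mathbb E\sum_ih_i(\hat t)^2+CA^2/\epsilon.$$

*Proof.* Let $\mathcal G=\sum_ig_i^2$, and let a bar denote expectation at a fixed $t$. We first show that, for $\eta>0$,
$$\mathbb E\sup_t\big[\mathcal X(t)-\eta\{\mathcal G(t)+\bar{\mathcal G}(t)\}\big]\le\pi/(2\eta).\tag{A.6}$$
Introduce an independent copy of each pair, and exchange the two at random. This bounds the left side by $2\,\mathbb E\sup_t(\sum_i\varepsilon_if_i-\eta\mathcal G)$, where the $\varepsilon_i$ are random signs. By Jensen's inequality, the bound only increases if each $\varepsilon_i$ is replaced by $\sqrt{\pi/2}$ times a standard normal variable.

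Conditionally on the data, monotonicity and nonnegativity give
$$\sum_i\{f_i(t)-f_i(t')\}^2\le|\mathcal G(t)-\mathcal G(t')|.$$
The Sudakov–Fernique inequality states that, of two Gaussian processes with the same mean function, the one with larger increment variances has the larger expected supremum (Adler and Taylor, 2007, Theorem 2.2.3). With $\mathcal B$ a standard Brownian motion, our bound is therefore at most
$$2\,\mathbb E\sup_{u\ge0}\{\sqrt{\pi/2}\,\mathcal B(u)-\eta u\}=\pi/(2\eta).$$
This proves (A.6). Applying it to $f_i$ and to $-f_i$, and optimizing over $\eta$, proves Part A.

For Part B, let $\mathcal H=\sum_ih_i^2$. Apply (A.6) to the pairs $(g_i^2,g_i^2)$ with $\eta=1/(3A^4)$, and to the pairs $(-h_i^2,h_i^2)$ with $\eta=1/(3A^2)$. We obtain
$$\mathbb E\sup(\mathcal G-2\bar{\mathcal G})\le CA^4,\qquad \mathbb E\sup(\bar{\mathcal H}-2\mathcal H)\le CA^2 .$$
Since $\bar{\mathcal G}\le A^2\bar{\mathcal H}$, it follows that
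$$\mathbb E\{\mathcal G(\hat t)+\bar{\mathcal G}(\hat t)\}\le6A^2\,\mathbb E\mathcal H(\hat t)+CA^4.$$
Now use (A.6) with $\eta=\epsilon/(6A^2)$. ∎
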